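\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\Hb}{\bar{H}}
\newcommand{\zb}{\bar{z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\FF}[2]{{}_3F_2\!\left(\begin{matrix}#1\\#2\end{matrix}\,;1\right)}

\title{Thermal response of open 2D CFTs in momentum space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the momentum-space correlators that govern a probe coupled to a unitary 2D CFT at finite temperature. The thermal $n$-point Wightman and spectral functions are obtained for every $n$, every operator ordering and arbitrary conformal weights, as convergent sums of products of one hypergeometric vertex.

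We then evaluate the fully retarded four-point function, step functions included, for any scalar primary of dimension $\Delta<1$. The result is a sum of explicit blocks that converges absolutely in the whole retarded domain. We locate its singularities and show that in rational theories it is meromorphic in all six momentum components and always has sound poles. For the Ising spin field the sum reduces to finitely many terms.
\end{abstract}

\section{Introduction}\label{sec:intro}

A quantum system coupled to an unobserved environment does not evolve unitarily. The effect of the environment is contained in an influence functional \cite{FV}, whose Taylor coefficients are real-time correlators. In a thermal environment the basic correlators are the nested commutators, or spectral functions, and the fully retarded response functions built from them \cite{HLNNR}. A 2D CFT on an infinite line is a natural place to compute these beyond linear response, because its thermal correlators in position space follow from the vacuum ones. The difficulty lies in the Fourier transform.

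The transforms of the thermal two-point \cite{Gubser,SS} and three-point functions \cite{BCS} are known. At zero temperature, the four-point Wightman function has a convergent expansion in momentum-space blocks \cite{GLLM,Gillioz}. At finite temperature, nonlinear response has been computed for tree-level Witten diagrams \cite{LRV,PW} and for free-boson vertex operators \cite{LOW}. Recent work on the thermal OPE in momentum space concerns two-point functions \cite{Manenti,Barrat,Arnaudo}.

The closest work to ours is that of Toni \cite{Toni}, who proposed using global conformal blocks to transform the thermal four-point spectral function of identical scalars in an arbitrary 2D CFT. That paper does not transform the step functions in the response function, and it leaves out-of-time-order and higher-point correlators open. It also takes the nested commutator to be a single trigonometric factor times the time-ordered correlator. This step has to be corrected. The commutator vanishes at spacelike separation, and at timelike separation the factor depends on the exchanged operator, see \eqref{eq:timelike}. Our spectral function therefore differs from the one in \cite{Toni}.

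We obtain the following results.
\begin{enumerate}
\item All thermal $n$-point Wightman functions, and hence all spectral functions, are given by the convergent expansion \eqref{eq:npt}. There is no restriction on the weights, the integer spins or the ordering.
\item The four-point response function of a scalar primary with $\Delta<1$ is given by the absolutely convergent expansion \eqref{eq:main}. For $\Delta\geq1$ even the linear response needs a counterterm, and we compute only the Wightman and spectral functions.
\item The singularities of the response function are confined to the set \eqref{eq:poles}. In a rational theory the function is meromorphic.
\item For the Ising spin field the response function is the finite sum \eqref{eq:ising}.
\end{enumerate}

The first result is a thermal, $n$-point version of the factorization used in \cite{GLLM}, and rests on the convergence of the OPE acting on the vacuum \cite{Mack}. The second needs more. The retarded domain contains regions where the OPE of the innermost commutator cannot be used, so one cannot simply integrate block by block. We avoid these regions by ordering the operators along one light-cone coordinate and shifting the other by half a thermal period. The shift is controlled by the positivity of the elliptic expansion found in \cite{MSZ}.

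The paper is organized as follows. Section \ref{sec:open} defines the response functions. Sections \ref{sec:two} and \ref{sec:three} extract the building blocks from the two- and three-point functions. Section \ref{sec:four} derives the spectral and response functions and studies their convergence and poles. Section \ref{sec:ising} treats the Ising model.

\section{Effective dynamics of an open quantum system}\label{sec:open}

Let a probe operator $J$ couple to a scalar primary $\phi$ of the bath through $S_{\rm int}=\int d^2x\,J\phi$. We write $(h,h)$ for the weights of $\phi$, so that $\Delta=2h$. On the Schwinger--Keldysh contour there are two copies $J_R$ and $J_L$. The part of the influence functional linear in $J_R-J_L$ is $\int(J_R-J_L)\langle\phi\rangle_J$, where $J$ now denotes the average of the two copies. This is the force that the bath exerts on the probe. With $\x=(t,x)$, it has the expansion
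\begin{equation}
\langle\phi(\x_0)\rangle_J=\sum_{m\geq1}\frac{i^m}{m!}\int G_{ra\dots a}(\x_0;\x_1,\dots,\x_m)\prod_{j=1}^mJ(\x_j)\,d^2x_j .
\end{equation}
The cubic term involves
\begin{equation}\label{eq:defG}
G_{raaa}=\sum_{\nu\in S_3}\theta(t_0>t_{\nu_1}>t_{\nu_2}>t_{\nu_3})\,\C(\x_0,\x_{\nu_1},\x_{\nu_2},\x_{\nu_3}),
\qquad
\C=\langle[[[\phi_0,\phi_1],\phi_2],\phi_3]\rangle ,
\end{equation}
where $\phi_j=\phi(\x_j)$. The spectral function $\rho_{raaa}$ is the Fourier transform of $\C$. The coefficient in the effective action is instead
\begin{equation}\label{eq:defGt}
\tilde G_{raaa}=\int G_{raaa}\prod_{j=1}^3e^{i\omega_j(t_0-t_j)-ik_j(x_0-x_j)}\,d^2x_j .
\end{equation}
We express it in the variables
\begin{equation}
\alpha_j=-\frac{i(\omega_j+k_j)}{4\pi T},\qquad \ab_j=-\frac{i(\omega_j-k_j)}{4\pi T},
\end{equation}
and abbreviate $\alpha_{ij}=\alpha_i+\alpha_j$, $\alpha_{123}=\alpha_1+\alpha_2+\alpha_3$ and $\alpha_\nu=(\alpha_{\nu_1},\alpha_{\nu_2},\alpha_{\nu_3})$. The retarded domain $\im\omega_j>|\im k_j|$ is the set $\re\alpha_j>0$, $\re\ab_j>0$. Real momenta lie on its boundary.

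\section{Lorentzian correlators}\label{sec:corr}

We make the standard assumptions on the bath. It is a unitary CFT with a stress tensor, and its fields are bosonic and obey the Wightman axioms \cite{SW}. Its vacuum Hilbert space is a direct sum of global conformal families, generated by an orthonormal set of Hermitian global primaries.

We set $2\pi T=1$ except in final formulas, and use $u=t-x$, $v=t+x$. Thermal correlators are vacuum correlators at the light-cone coordinates $U=e^u$, $V=e^v$, multiplied by $U^hV^{\bar h}$ for each operator. For operators that are not Virasoro primaries, this rule amounts to a choice of basis. Let
\begin{equation}
S(u)=2i\sinh\frac u2,\qquad S_{ij}=S(u_i-u_j)=\frac{i(U_i-U_j)}{\sqrt{U_iU_j}} .
\end{equation}
A bar denotes the same quantity in the $v$ sector. If operator $i$ stands to the left of operator $j$, we take $0<\im(u_j-u_i)<2\pi$. Then $\re S_{ij}>0$, and all powers are principal. Real-time correlators are boundary values, for which $S(u)^{-\delta}=e^{-i\pi\delta\operatorname{sgn}(u)/2}|S(u)|^{-\delta}$ at $u\neq0$.

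\subsection{Two-point function}\label{sec:two}

The two-point function is $S_{12}^{-2h}\bar S_{12}^{-2\bar h}$. Since $S(u-i\pi)=2\cosh(u/2)$, a shift of contour gives the known chiral transform
\begin{equation}\label{eq:w}
w_h(p)=\int du\,e^{ipu}S(u)^{-2h}=e^{\pi p}\,\frac{\Gamma(h+ip)\Gamma(h-ip)}{\Gamma(2h)},\qquad w_0(p)=2\pi\delta(p).
\end{equation}

In a commutator with $u_1>u_2$, the $u$ sector supplies opposite phases to the two orderings. The $v$ sector then appears in the combination
\begin{equation}\label{eq:comm}
e^{-i\pi\delta/2}S(v)^{-\delta}-e^{i\pi\delta/2}S(-v)^{-\delta}=-2i\sin(\pi\delta)\,\theta(v)\,|S(v)|^{-\delta}.
\end{equation}
This holds as written for $\delta<1$, and by analytic continuation as an identity of distributions for all $\delta$. For $\delta=2h$ its Laplace transform is $-2\pi i\,r_h$, where
\begin{equation}\label{eq:r}
r_h(\alpha)=\frac{\sin2\pi h}{\pi}\int_0^\infty dv\,e^{-\alpha v}|S(v)|^{-2h}=\frac{\Gamma(h+\alpha)}{\Gamma(2h)\,\Gamma(1-h+\alpha)} .
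\end{equation}
Using $d^2x=\frac12du\,dv$, we recover the linear response \cite{SS},
\begin{equation}
\tilde G_{ra}=-i\pi(2\pi T)^{4h-2}B(h+\alpha,1-2h)\,r_h(\ab).
\end{equation}
The beta function comes from the integral over $u>0$, which converges only for $h<\frac12$.

\subsection{Three-point function}\label{sec:three}

The three-point function of global primaries is $C_{123}\,\mathcal T\bar{\mathcal T}$, with
\begin{equation}
\mathcal T=S_{12}^{-\delta_{12}}S_{13}^{-\delta_{13}}S_{23}^{-\delta_{23}},\qquad \delta_{12}=h_1+h_2-h_3\quad\text{and permutations}.
\end{equation}
Its transform is known as a Meijer $G$-function \cite{BCS}. We need a form with the third leg amputated. Combining the last two factors with a Feynman parameter gives $\mathcal T=K[S(\,\cdot-u_3)^{-2h_3}]$, where
\begin{equation}\label{eq:K}
\begin{gathered}
K[\psi](u_1,u_2)=S_{12}^{-\delta_{12}}\,U_1^{\delta_{13}/2}U_2^{\delta_{23}/2}\int_0^1d\mu(\xi)\,U_\xi^{-h_3}\,\psi(\log U_\xi),\\
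U_\xi=\xi U_1+(1-\xi)U_2,\qquad
d\mu=\frac{\Gamma(2h_3)}{\Gamma(\delta_{13})\Gamma(\delta_{23})}\,\xi^{\delta_{13}-1}(1-\xi)^{\delta_{23}-1}d\xi .
\end{gathered}
\end{equation}
This is the conformal OPE kernel of \cite{FGG} in thermal coordinates. If $\delta_{13}$ or $\delta_{23}$ is not positive, $\mu$ is the distribution on $[0,1]$ defined by analytic continuation. On exponentials, Euler's integral gives
\begin{equation}\label{eq:Kexp}
K[e^{-\kappa u}](0,-s)=S(s)^{-\delta_{12}}\,y^{\delta_{23}/2}\,{}_2F_1(h_3+\kappa,\delta_{23};2h_3;1-y),\qquad y=e^{-s}.
\end{equation}
Integrals over $s>0$ therefore lead to the function
\begin{equation}\label{eq:L}
\begin{split}
L_{h_1h_2}^{h_3}(a,b)&=\int_0^1dy\,y^{h_2+b-1}(1-y)^{-\delta_{12}}\,{}_2F_1(h_3+a+b,\delta_{23};2h_3;1-y)\\
&=B(h_2+b,1-\delta_{12})\;\FF{h_3+a+b,\ \delta_{23},\ 1-\delta_{12}}{2h_3,\ 1-\delta_{12}+h_2+b}.
\end{split}
\end{equation}
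The series converges for $\re a<h_1$.

The region $s<0$ follows by exchanging the labels 1 and 2. The Fourier transform of the kernel is thus
\begin{equation}\label{eq:Q}
\begin{split}
Q_{h_1h_2}^{h_3}(p_1,p_2)&=\int ds\,e^{-ip_2s}K[e^{-i(p_1+p_2)u}](0,-s)\\
&=e^{-i\pi\delta_{12}/2}L_{h_1h_2}^{h_3}(ip_1,ip_2)+e^{i\pi\delta_{12}/2}L_{h_2h_1}^{h_3}(ip_2,ip_1),
\end{split}
\end{equation}
and the transform of $\mathcal T$ is $Q\,w_{h_3}(p_1+p_2)$. The poles of the two terms at positive integer $\delta_{12}$ cancel, because the distribution $S(s)^{-\delta}$ is entire in $\delta$.

If one chiral weight vanishes, the other two must be equal. For $h_3=0$ we take $K[\psi]=S_{12}^{-2h_1}\psi(u_1)$, so that $Q=w_{h_1}(-p_2)$. Otherwise $Q=2\pi\delta(p_1)$ for $h_1=0$, and $Q=2\pi\delta(p_2)$ for $h_2=0$.

When the first two operators form a commutator, \eqref{eq:comm} removes the region $s<0$. The vertex $Q$ is then replaced by $-2\pi iR$, where
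\begin{equation}\label{eq:R}
R_{h_1h_2}^{h_3}(a,b)=\frac{\sin\pi\delta_{12}}{\pi}\,L_{h_1h_2}^{h_3}(a,b).
\end{equation}

\subsection{Four-point function}\label{sec:four}

\subsubsection{Kinematic representations}\label{sec:kin}

The Wightman function of four identical scalars is
\begin{equation}
\langle\phi_a\phi_b\phi_c\phi_d\rangle=\frac{g(z,\zb)}{(S_{ab}S_{cd}\bar S_{ab}\bar S_{cd})^{2h}},\qquad z=\frac{S_{ab}S_{cd}}{S_{ac}S_{bd}} .
\end{equation}
We use two representations of $g$ to bound it. The symbol $\lesssim$ denotes an inequality up to a constant.

The first is the global block expansion \cite{DO},
\begin{equation}\label{eq:blocks}
g=\sum_OC_O^2\,f_H(z)f_{\Hb}(\zb),\qquad f_H(z)=z^H{}_2F_1(H,H;2H;z).
\end{equation}
Here $O$ runs over the global primaries in $\phi\times\phi$, with weights $H,\Hb\geq0$, even spin $H-\Hb$ and $C_O^2\geq0$. The sum converges absolutely for $z,\zb$ in the cut plane $\mathbb C\setminus[1,\infty)$ \cite{PRER}. Each block is nondecreasing on $(0,1)$. We may therefore raise $z$ and $\zb$ to at least $\frac12$ and apply crossing symmetry,
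\[
g(z,\zb)=\left[\frac{z\zb}{(1-z)(1-\zb)}\right]^{2h}g(1-z,1-\zb).
\]
Using monotonicity once more, we find
\begin{equation}\label{eq:realbound}
g(z,\zb)\leq\frac{g(\frac12,\frac12)}{[(1-z)(1-\zb)]^{2h}},\qquad 0<z,\zb<1 .
\end{equation}

The second representation extends this bound up to the cut. Let $q=\exp[-\pi F(1-z)/F(z)]$, with $F(z)={}_2F_1(\frac12,\frac12;1;z)=\vartheta_3(q)^2$, be the elliptic nome \cite{Zam}. It was shown in \cite{MSZ} that
\begin{equation}\label{eq:pillow}
g=\Lambda(z)\Lambda(\zb)\sum_{m,\bar m}a_{m\bar m}\,q^{m-c/24}\bar q^{\,\bar m-c/24},\qquad
\Lambda(z)=\vartheta_3(q)^{\frac c2-16h}z^{\frac c{24}}(1-z)^{\frac c{24}-2h},
\end{equation}
where $m,\bar m$ are the weights of states, $a_{m\bar m}\geq0$, and the sum converges for $|q|,|\bar q|<1$. In particular, the Wightman function is analytic when the $u_j$ and the $v_j$ range independently over their strips.

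Define $z_*\in(0,1)$ by $q(z_*)=|q(z)|$. Positivity and \eqref{eq:realbound} give $|g(z,\zb)|\lesssim M(z)M(\zb)$, where
\begin{equation}
M(z)=\frac{|\Lambda(z)|}{\Lambda(z_*)}\,(1-z_*)^{-2h}.
\end{equation}
This function is continuous on the cut plane, including both edges of the cut, away from $z=0,1$. We examine the three singular points.
\begin{itemize}
\item Near $z=0$ we have $q\sim z/16$, so $M\to1$.
\item Near $z=1$ we have $\log q=-\pi^2/[\log\frac{16}{1-z}+O(1-z)]$, with $|\arg(1-z)|\leq\pi$. Hence $1-z_*\sim|1-z|$ and $M\sim|1-z|^{-2h}$.
\item The map $z\to z/(z-1)$ sends $q\to-q$ and $\vartheta_3\to(1-z)^{1/4}\vartheta_3$, and so leaves $M$ invariant. Hence $M\sim|z|^{2h}$ at infinity.
\end{itemize}
It follows that $M\lesssim1+|z|^{2h}+|z/(1-z)|^{2h}$. As long as $z$ and $\zb$ stay in the cut plane,
\begin{equation}\label{eq:bound}
|\langle\phi_a\phi_b\phi_c\phi_d\rangle|\lesssim D(u)D(v),\qquad
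D=|S_{ab}S_{cd}|^{-2h}+|S_{ac}S_{bd}|^{-2h}+|S_{ad}S_{bc}|^{-2h}.
\end{equation}
We may evaluate $D$ at the real parts of the coordinates, since $|S(u)|\geq|S(\re u)|$.

The cross ratio does stay in the cut plane whenever a straight line separates $U_a,U_b$ from $U_c,U_d$. Indeed, $z>1$ would place the four points on a circle in the order $a,c,b,d$, and this circle would cross the line four times. Such a line exists for small imaginary parts, as is familiar from \cite{KQR}. For $h<\frac12$ the function $D$ is locally integrable, and by dominated convergence so are all real-time Wightman functions. The products with step functions in \eqref{eq:defG} are then unambiguous.

\subsubsection{Spectral functions}\label{sec:spectral}

In this subsection $\phi_1,\dots,\phi_n$ are arbitrary global primaries, and $n$ is arbitrary. We define
\begin{equation}
\int\langle\phi_1\cdots\phi_n\rangle\prod_je^{ip_ju_j+i\bar p_jv_j}\,du_j\,dv_j=(2\pi)^2\,\delta\Big(\sum_jp_j\Big)\,\delta\Big(\sum_j\bar p_j\Big)\,\tilde W_{1\dots n}.
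\end{equation}

Smear $\phi_1\phi_2$ with a smooth function $\chi$ of compact support. For a global primary $O$, let $\chi_O$ be the result of applying the transposes of the two chiral kernels \eqref{eq:K} to $\chi$. Each kernel is a translation-invariant distribution, supported where $O$ lies between the two points. Hence $\chi_O$ is again smooth with compact support.

By the form of the three-point function, $\langle0|(\phi_1\phi_2)(\chi)$ and $C_{12O}\langle0|O(\chi_O)$ have the same overlap with every vector $O(\chi')|0\rangle$. These vectors are dense in the family of $O$ by the Reeh--Schlieder argument \cite{SW}. The second bra is therefore the projection of the first onto that family. For any smeared product $X$ of further operators,
\begin{equation}\label{eq:step}
\langle(\phi_1\phi_2)(\chi)\,X\rangle=\sum_OC_{12O}\,\langle O(\chi_O)\,X\rangle .
\end{equation}
The sum converges absolutely by the Cauchy--Schwarz inequality.

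Each term on the right is a smeared $(n-1)$-point function, so we can repeat the step. In momentum space each kernel acts by multiplication with \eqref{eq:Q}. Write $O_1=\phi_1$, $O_{n-1}=\phi_n$ and $P_j=p_1+\dots+p_j$, and let $H_j$ be the weight of $O_j$. We obtain
\begin{equation}\label{eq:npt}
\boxed{
\begin{gathered}
\tilde W_{1\dots n}=\sum_{O_2}\cdots\sum_{O_{n-2}}\ \Big(\prod_{j=1}^{n-2}C_{O_j\phi_{j+1}O_{j+1}}\Big)\,\mathcal W\,\bar{\mathcal W},\\
\mathcal W=w_{h_n}(P_{n-1})\prod_{j=1}^{n-2}Q_{H_jh_{j+1}}^{H_{j+1}}(P_j,p_{j+1}).
\end{gathered}}
\end{equation}
The factor $\bar{\mathcal W}$ is the same function of the barred weights and momenta. The formula holds after smearing with Fourier transforms of smooth compactly supported functions, and each of the iterated sums then converges absolutely. Some smearing is unavoidable, since disconnected terms contain delta functions.

No assumption was made on the order of the times, so \eqref{eq:npt} includes all out-of-time-order correlators. For four identical scalars the coefficient is $C_O^2$ and the chiral block is
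\begin{equation}
\mathcal W=Q_{hh}^H(p_1,p_2)\,Q_{Hh}^h(p_1+p_2,p_3)\,w_h(-p_4).
\end{equation}
All 24 orderings follow by permuting the momenta. Every spectral function is a finite sum of Wightman functions. In particular, for any $h$,
\begin{equation}\label{eq:rho}
\rho_{raaa}=\tilde W_{0123}-\tilde W_{1023}-\tilde W_{2013}+\tilde W_{2103}-\tilde W_{3012}+\tilde W_{3102}+\tilde W_{3201}-\tilde W_{3210}.
\end{equation}

\subsubsection{Four-point response function}\label{sec:response}

From now on the operators are identical scalars with $0<h<\frac12$.

\paragraph{Light-cone ordering.}
Consider any list of the four points, from latest to earliest, that starts with $\x_0$ and is compatible with their causal order. If some point is not in the past of $\x_0$, the first such point is spacelike to all that precede it, and the nested commutator vanishes. Otherwise, any two such lists differ by exchanges of neighbouring spacelike points. By the Jacobi identity these exchanges do not affect the commutator.

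We may therefore replace the $t$ ordering in \eqref{eq:defG} by $u$ ordering. With $s_j=u_0-u_j$ and $\bar s_j=v_0-v_j$,
\begin{equation}\label{eq:calG}
\tilde G_{raaa}=\frac18\sum_{\nu\in S_3}\mathcal G(\alpha_\nu,\ab_\nu),\qquad
\mathcal G=\int_{0<s_1<s_2<s_3}d^3s\int d^3\bar s\;e^{-\alpha\cdot s-\ab\cdot\bar s}\,\C .
\end{equation}
The integrand vanishes unless all $\bar s_j>0$. By \eqref{eq:bound}, $\mathcal G$ is holomorphic in the retarded domain.

\paragraph{Shifting the contours.}
From here on, $z=S_{01}S_{23}/(S_{02}S_{13})$ refers to the channel $(01)(23)$. In \eqref{eq:calG} we have $0<z<1$. The other cross ratio can lie on the cut, and in the ordering $2013$ it crosses the cut when $v_1<v_2,v_3<v_0$. We cannot yet use \eqref{eq:blocks}.

Keep $\re\alpha_j>0$ and $\re\ab_1>0$, but take $\ab_2,\ab_3$ imaginary and smear them with a smooth function of compact support. The weight in $v_2,v_3$ is then an entire function that decays rapidly in real directions. We restrict to $\bar s_1>0$ and split $\C$ into the eight orderings of \eqref{eq:rho}. In each of them, for $j=2,3$, we shift $v_j$ by $+i\pi$ if $\phi_j$ stands to the right of $\phi_0$, and by $-i\pi$ if it stands to the left.

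During the shift, a line through the origin separates the $V$ coordinates of the first two operators from those of the last two. Thus \eqref{eq:bound} holds throughout, and Cauchy's theorem and dominated convergence justify the shift.

At the end $V_0,V_1>0>V_2,V_3$, so $\zb$ is real and smaller than 1. It has not crossed the cut. To see this, note that $\phi_0$ and $\phi_1$ are adjacent in all eight orderings. We can keep them close during the whole continuation from Euclidean signature, so that $z$ and $\zb$ stay small. We then separate them along the real axis, which keeps $z,\zb<1$.

The expansion \eqref{eq:blocks} now applies, with phases fixed by the OPE limit. For $\zb<0$ we have $|f_{\Hb}(\zb)|=f_{\Hb}(\zb/(\zb-1))$. By \eqref{eq:realbound}, the sum of the absolute values of all terms is $\lesssim D(u)D(v)$. We may therefore exchange the sum and the integrals, and undo the shift in each block separately.

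\paragraph{The $v$ integrals.}
By Euler's integral, a chiral block is the kernel \eqref{eq:K} for $\phi_0\times\phi_1\to O$ applied to the three-point function $\langle O\phi_2\phi_3\rangle$. The latter is in turn the kernel for $O\times\phi_2\to\phi$ applied to a two-point function. This holds for each of the eight orderings, because the operators being fused are always adjacent.

In the $u$ sector all points are ordered, and $O$ lies between $u_0$ and $u_1$. The block equals $|S_{01}S_{23}|^{-2h}f_H(z)$ times the three phases
\begin{equation}\label{eq:phases}
e^{\mp i\pi(2h-H)/2},\qquad e^{\mp i\pi H/2},\qquad e^{\mp i\pi h}.
\end{equation}
They belong to $\phi_1,\phi_2,\phi_3$ respectively, with the upper sign when that operator stands to the right of $\phi_0$. Since the spin is even, replacing $H$ by $\Hb$ multiplies the first two phases by the same sign, and leaves their product unchanged.

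Each of the three commutators thus has the form \eqref{eq:comm}, with $\delta=2h-\Hb$, $\Hb$ and $2h$. For example, if $v_0>v_1>v_2>v_3$, so that all separations are timelike,
\begin{equation}\label{eq:timelike}
\C=\frac{8i\sin2\pi h}{|S_{01}S_{23}\bar S_{01}\bar S_{23}|^{2h}}\sum_OC_O^2\,\sin\pi(2h-\Hb)\,\sin\pi\Hb\;f_H(z)f_{\Hb}(\zb).
\end{equation}
This replaces the uniform factor used in \cite{Toni}. In particular, the identity does not contribute.

We now integrate over $v_3$ with \eqref{eq:r}, and then over $v_2$ and $v_1$ with \eqref{eq:Kexp} and \eqref{eq:R}. The result is $(-2\pi i)^3\B_{\Hb}(\ab)$, where $\B_0=0$ and
\begin{equation}\label{eq:B}
\B_H(\alpha)=R_{hh}^H(-\alpha_{123},\alpha_1)\;R_{Hh}^h(-\alpha_{23},\alpha_2)\;r_h(\alpha_3).
\end{equation}
Explicitly,
\begin{equation}\label{eq:Bexp}
\begin{split}
\B_H(\alpha)={}&\frac{\Gamma(h+\alpha_1)\,\Gamma(h+\alpha_2)\,\Gamma(h+\alpha_3)}{\Gamma(2h-H)\Gamma(H)\Gamma(2h)\,\Gamma(1-h+H+\alpha_1)\Gamma(1+h-H+\alpha_2)\Gamma(1-h+\alpha_3)}\\[1mm]
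&\times\FF{H-\alpha_{23},\ H,\ 1+H-2h}{2H,\ 1-h+H+\alpha_1}\;\FF{h-\alpha_3,\ 2h-H,\ 1-H}{2h,\ 1+h-H+\alpha_2}.
\end{split}
\end{equation}
The two series converge for $\re\alpha_{123}>-h$ and $\re\alpha_{23}>-H$.

\paragraph{The $u$ integrals.}
Set $y_1=e^{-s_1}$, $y_2=e^{s_1-s_2}$ and $y_3=e^{s_2-s_3}$. Then
\begin{equation}\label{eq:zy}
z=\frac{y_2(1-y_1)(1-y_3)}{(1-y_1y_2)(1-y_2y_3)},\qquad
1-z=\frac{(1-y_2)(1-y_1y_2y_3)}{(1-y_1y_2)(1-y_2y_3)},
\end{equation}
and the ordered integral is
\begin{equation}\label{eq:Aint}
\A_H(\alpha)=\int_{[0,1]^3}d^3y\;\frac{y_1^{h+\alpha_{123}-1}\,y_2^{\alpha_{23}-1}\,y_3^{h+\alpha_3-1}}{[(1-y_1)(1-y_3)]^{2h}}\;f_H(z).
\end{equation}
Meixner's bilinear generating function \cite[\S2.5.2]{HTF} separates the variables:
\begin{equation}\label{eq:meixner}
f_H(z)=[(1-y_1)(1-y_3)]^H\sum_{n=0}^\infty\frac{(2H)_n}{n!}\,y_2^{H+n}\,e_n(y_1)\,e_n(y_3),
\end{equation}
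where $e_n(y)={}_2F_1(-n,H;2H;1-y)$. This polynomial is the average of $(\xi+(1-\xi)y)^n$ in the probability measure proportional to $[\xi(1-\xi)]^{H-1}d\xi$. It is thus positive on $(0,1)$, and we may integrate term by term:
\begin{equation}\label{eq:A}
\begin{gathered}
\A_H(\alpha)=\sum_{n=0}^\infty\frac{(2H)_n}{n!}\,\frac{E_n^H(\alpha_{123})\,E_n^H(\alpha_3)}{H+n+\alpha_{23}},\\
E_n^H(\alpha)=B(h+\alpha,1+H-2h)\;\FF{-n,\ H,\ 1+H-2h}{2H,\ 1-h+H+\alpha}.
\end{gathered}
\end{equation}
For $H=0$ only the term $n=0$ is present.

Collecting the factors and restoring the temperature, we arrive at
\begin{equation}\label{eq:main}
\boxed{\;\tilde G_{raaa}=i\pi^3(2\pi T)^{8h-6}\sum_{\nu\in S_3}\sum_OC_O^2\;\A_H(\alpha_\nu)\,\B_{\Hb}(\ab_\nu).\;}
\end{equation}
So far we have derived the term $\mathcal G$ only for imaginary $\ab_2,\ab_3$, as a distribution. We now show that the sum converges absolutely and equals $\mathcal G$ in the whole retarded domain.

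\subsubsection{Convergence}\label{sec:conv}

We first bound $\B_H(\alpha)$ for $\alpha$ in a compact set on which $\re\alpha_1>0$ and $\re\alpha_2,\re\alpha_3\geq0$.

For $H$ in a bounded interval, $\B_H$ is uniformly bounded. Indeed, Euler's integral bounds the first factor in \eqref{eq:B} by $\int_0^1y^{h-1}(1-y)^{-2h}f_H(1-y)\,dy$, and $f_H(1-y)\lesssim1+|\log y|$. The terms of the second series in \eqref{eq:Bexp} behave as $n^{-1-H-\alpha_{23}}(c_0+O(1/n))$. Hence the second factor is at most of order $1/(\Gamma(H)\,|H+\alpha_{23}|)$, which stays bounded as $H\to0$.

For large $H$ we write $L\equiv L_{hh}^H$ and apply Thomae's transformation \cite[\S3.2]{Bailey} to \eqref{eq:L}:
\begin{equation}\label{eq:thomae}
L(a,b)=\frac{\Gamma(h+b)\Gamma(h-a)\,\Gamma(2H)\Gamma(1+H-2h)}{\Gamma(H)\Gamma(H+h+b)\Gamma(1+H-h-a)}\;\FF{H,\ 1-h+b,\ h-a}{H+h+b,\ 1+H-h-a}.
\end{equation}
If $|a|,|b|\leq\kappa-1$, this series is dominated term by term by ${}_3F_2(H,\kappa,\kappa;H-\kappa,H-\kappa;1)$. The latter is finite at $H=5\kappa$, and each of its terms is nonincreasing in $H$. Stirling's formula then gives
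\begin{equation}\label{eq:Lbound}
\left|\frac{L(a,b)}{\Gamma(h+b)\Gamma(h-a)}\right|\lesssim\frac{\Gamma(2H)}{\Gamma(H)^2}\,H^{-2h+\re(a-b)} .
\end{equation}
This bounds the first factor in \eqref{eq:B}.

The remaining product $(-2\pi i)^2R_{Hh}^hr_h$ is the transform of four chiral three-point functions, weighted by the last two phases in \eqref{eq:phases}. We evaluate it a second way, for imaginary $\alpha_2,\alpha_3$, by placing $O$ at $v=0$ and shifting $v_2,v_3$ by $\pm i\pi$ as before. Each shift produces a factor $e^{\pm i\pi\alpha_j}$, and each three-point function becomes a phase times
\[
\left(4\cosh\tfrac{v_2}2\cosh\tfrac{v_3}2\right)^{-H}|S(v_2-v_3)|^{H-2h}.
\]
By \eqref{eq:w} and \eqref{eq:K}, the transform of this expression over $v_2>v_3$ is $\gamma\,L(\alpha_2,\alpha_3)$, where $\gamma=\Gamma(H+\alpha_{23})\Gamma(H-\alpha_{23})/\Gamma(2H)$. The four orderings give the two regions the total weights
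\[
\begin{aligned}
v_2>v_3:&\quad 2\cos\pi(\alpha_{23}-2h)-2\cos\pi(\alpha_2-\alpha_3),\\
v_3>v_2:&\quad 2\cos\pi(\alpha_{23}-H)-2\cos\pi(\alpha_3-\alpha_2+H-2h).
\end{aligned}
\]
Therefore
\begin{equation}\label{eq:twoterm}
\pi^2R_{Hh}^h\,r_h=\gamma\sin\pi(\alpha_3-h)\Big[\sin\pi(\alpha_2-h)\,L(\alpha_2,\alpha_3)+\sin\pi(\alpha_2+h-H)\,L(\alpha_3,\alpha_2)\Big],
\end{equation}
and this identity extends to complex $\alpha_2,\alpha_3$ by analyticity. The sines cancel the poles of $\Gamma(h-a)$ in \eqref{eq:thomae}, and $\gamma\sim\Gamma(H)^2/\Gamma(2H)$. By \eqref{eq:Lbound}, the right-hand side is $\lesssim H^{-2h+|\re(\alpha_2-\alpha_3)|}$. Altogether, for large $H$,
\begin{equation}\label{eq:Bbound}
|\B_H(\alpha)|\lesssim\frac{\Gamma(2H)}{\Gamma(H)^2}\,H^{-4h-2\eta},\qquad\eta=\min(\re\alpha_{12},\re\alpha_{13})>0 .
\end{equation}

Next we bound the OPE coefficients, starting from
\begin{equation}
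f_H(z)=\frac{\Gamma(2H)}{\Gamma(H)^2}\int_0^1\frac{d\xi}{\xi(1-\xi)}\left[\frac{z\,\xi(1-\xi)}{1-z\xi}\right]^H .
\end{equation}
For $z=1-N^{-2}$ and $1-\frac2N\leq\xi\leq1-\frac1N$, the bracket is at least $(1-\frac1N)(1-\frac2N)$. Thus $f_H(1-N^{-2})\gtrsim\Gamma(2H)/\Gamma(H)^2$ for $0<H\leq N$ and $N\geq4$. Inserting $\zb=1-N^{-2}$ in \eqref{eq:realbound} gives
\begin{equation}\label{eq:count}
\sum_{0<\Hb\leq N}C_O^2\,\frac{\Gamma(2\Hb)}{\Gamma(\Hb)^2}\,f_H(z)\lesssim\frac{N^{4h}}{(1-z)^{2h}} .
\end{equation}
For bounded $\Hb$ we insert $\zb=\frac12$ instead, which gives $\sum C_O^2f_H(z)\lesssim(1-z)^{-2h}$. Combining these estimates with \eqref{eq:Bbound} on dyadic ranges of $\Hb$, we find
\begin{equation}\label{eq:sumbound}
\sum_OC_O^2\,|\B_{\Hb}(\ab)|\,f_H(z)\lesssim(1-z)^{-2h},\qquad0<z<1 .
\end{equation}

Since $1-z\geq1-y_2$ and $h<\frac12$, the right-hand side is integrable in \eqref{eq:Aint}. The sum over $O$ therefore converges absolutely and locally uniformly. It is holomorphic in the retarded domain and continuous up to $\re\ab_2=\re\ab_3=0$. There it agrees with the distributional boundary value of $\mathcal G$. A holomorphic function in a tube is determined by such a boundary value \cite{SW}, so \eqref{eq:main} holds throughout the retarded domain. The same estimates show that dropping all operators with $\Hb>N$ causes an error $O(N^{-2\eta})$, where now $\eta=\min_{i<j}\re\ab_{ij}$.

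Ordering in $v$ instead of $u$ gives a second expansion, with $\A_H(\alpha_\nu)\B_{\Hb}(\ab_\nu)$ replaced by $\B_H(\alpha_\nu)\A_{\Hb}(\ab_\nu)$.

As a check, take the free-boson operator $\phi=\sqrt2\cos(\lambda X)$ as $h\to0$. The Coulomb-gas correlators give directly $\C\simeq\frac12(4\pi ih)^3m$, with $m=2,4,1,2,2,3$ when $v_1,v_2,v_3<v_0$ decrease in the orders $123,132,213,231,312,321$. At $\ab=(a,1,1)$, the $v$ transform divided by $(-2\pi i)^3$ is
\begin{equation}\label{eq:check}
-4h^3\,\frac{3a^2+6a+5}{a(a+1)(a+2)} .
\end{equation}
In the block expansion three operators contribute at this order. Their weights are $(4h,4h)$, $(0,2)$ and $(4h,4h+2)$, with $C_O^2\simeq\frac12,\,2h^2,\,h^2$ and $f_H\simeq1$. By \eqref{eq:B} they contribute $3(a+1)^2$, $4$ and $-2$ to the numerator in \eqref{eq:check}, and these add up correctly. The check is sensitive to the orders $231$ and $321$, in which $\zb$ crosses the cut.

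\subsubsection{Pole structure}\label{sec:poles}

Let $\Sigma$ be the closure of the set of numbers $H+n$, with $O\in\phi\times\phi$ and $n\in\mathbb N_0$. Fix $\ab$ in the retarded domain. We show that $\tilde G_{raaa}$ continues to all $\alpha\in\mathbb C^3$ outside the set
\begin{equation}\label{eq:poles}
\boxed{\;-\alpha_j\in h+\mathbb N_0,\qquad-\alpha_{123}\in h+\mathbb N_0,\qquad-\alpha_{ij}\in\Sigma .\;}
\end{equation}
The first two families, and the isolated points of $\Sigma$, give at most simple poles.

Consider \eqref{eq:Aint} with $f_H$ replaced by $f=\sum_OC_O^2\B_{\Hb}f_H$. Let $y_2\in(0,1)$, and let each of $y_1,y_3$ lie either in $(0,1)$ or in the disc $|y|<\frac12$. By \eqref{eq:zy}, $\re(1-z)>0$ and $1-y_2\lesssim|1-z|\lesssim1$. The radial form of the block \cite{HR},
\[
f_H=(4\rho)^H{}_2F_1(\tfrac12,H;H+\tfrac12;\rho^2),\qquad\rho=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}},
\]
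has positive coefficients. Hence $|f_H(z)|\leq f_H(z')$, where $\rho(z')=|\rho(z)|$. In our region $1-|\rho|\gtrsim|1-z|^{1/2}$, so $1-z'\gtrsim1-y_2$. By \eqref{eq:sumbound}, $f$ is holomorphic in $y_1$ and $y_3$ on the discs, and $|f|\lesssim(1-y_2)^{-2h}$.

For $y_2\leq\frac18$ we may also expand $f$ using \eqref{eq:meixner}. Since $|e_n|\leq1$, the absolute values of the terms in \eqref{eq:meixner} add up to at most $[9y_2/(4(1-y_2)^2)]^H\leq f_H(\frac12)$. The double series over $O$ and $n$ thus converges absolutely and uniformly.

Now split each of the three integrals at $y_j=\frac18$, and expand in powers of $y_j$ on $[0,\frac18]$. Each power $y^{\lambda-1}$ integrates to $8^{-\lambda}/\lambda$, where $\lambda$ is $h+n+\alpha_{123}$, $H+n+\alpha_{23}$ or $h+n+\alpha_3$. The integrals over $[\frac18,1]$ are entire. The resulting series converge locally uniformly away from \eqref{eq:poles}, which proves the claim.

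Suppose that $\Sigma$ and its barred counterpart are discrete, as they are in every rational CFT. Multiply $\tilde G_{raaa}$ by an entire function with simple zeros on the hyperplanes \eqref{eq:poles} and their barred counterparts. By the two expansions, the product is holomorphic when all $\re\ab_j>0$, and also when all $\re\alpha_j>0$. The union of these two sets is a connected tube whose convex hull is $\mathbb C^6$. By Bochner's theorem \cite[Theorem 2.5.10]{Hormander}, a function holomorphic in a connected tube extends to its convex hull. Hence $\tilde G_{raaa}$ is meromorphic in all six variables, with at most simple poles on these hyperplanes.

The first two families in \eqref{eq:poles} are the BTZ quasinormal frequencies $\omega=\mp k-4\pi iT(h+n)$ of the four external legs \cite{BSS}. The third consists of the frequencies of the exchanged operators. This is a nonperturbative counterpart of the pattern found for Witten diagrams in \cite{LRV}.

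The point $0\in\Sigma$ gives a pole on the real axis, at $\omega_2+\omega_3=-(k_2+k_3)$. Whenever this point is isolated, the pole is really present. By \eqref{eq:A} its residue is proportional to
\begin{equation}
B(h+\alpha_1,1-2h)\Big[B(h+\alpha_3,1-2h)\,\mathcal J(\ab_1,\ab_2,\ab_3)+B(h-\alpha_3,1-2h)\,\mathcal J(\ab_1,\ab_3,\ab_2)\Big],
\end{equation}
where $\mathcal J=\sum_{H=0}C_O^2\B_{\Hb}$ runs over $\Hb=2,4,\dots$. The two beta functions in the bracket are linearly independent, so it suffices to show that $\mathcal J\neq0$. At $\ab_2=2-h$, $\ab_3=h$, the factor $1/\Gamma(3-\Hb)$ in \eqref{eq:Bexp} removes all terms except $\Hb=2$, and
\begin{equation}
\mathcal J=\frac{\Gamma(h+\ab_1)}{\Gamma(2h-2)\,\Gamma(3-h+\ab_1)}\sum_{(H,\Hb)=(0,2)}C_O^2 .
\end{equation}
The stress tensor alone contributes $2h^2/c>0$ to the last sum. The same argument applies in the other sector. Physically, two of the sources deposit energy, which travels without damping and changes the response to the third.

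\section{Example: Ising model}\label{sec:ising}

The Ising spin field has $h=\frac1{16}$, so all of the above applies. Its OPE contains two Virasoro families, each with infinitely many global primaries. We can sum these in advance. For $u_0>u_1>u_2>u_3$ the two chiral Virasoro blocks are \cite{DMS}
\begin{equation}
F_{I,\epsilon}(u)=\frac1{\sqrt2}\prod_{i<j}|S_{ij}|^{-1/8}\Big(|S_{02}S_{13}|^{1/2}\pm|S_{03}S_{12}|^{1/2}\Big)^{1/2}.
\end{equation}
Let $F=(F_I,F_\epsilon)^T$. When both light-cone coordinates decrease from the leftmost operator to the rightmost, the Wightman function is $e^{-i\pi/4}F(u)^TF(v)$.

All other configurations are reached by exchanging neighbouring coordinates. Suppose that the $k$th and $(k+1)$th largest coordinates are exchanged, and that the larger one belonged to the operator further to the left. Then $F$ continues to $b_kF$, with the arguments of $F$ again in decreasing order. The OPE phases $e^{i\pi(2h-H)}$ and the crossing matrix $\mathsf F$ give
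\begin{equation}
b_1=b_3=e^{i\pi/8}\begin{pmatrix}1&0\\0&-i\end{pmatrix},\qquad b_2=\mathsf F\,b_1\mathsf F,\qquad\mathsf F=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\end{equation}

Take $u_0>u_1>u_2>u_3$ and $v_0>v_{\tau_1}>v_{\tau_2}>v_{\tau_3}$. In position space, the last four orderings in \eqref{eq:rho} are the complex conjugates of the first four. Adding them, we get $\C=-2i\,F(u)^Tm^\tau F(v_\tau)$, with
\begin{equation}
m^\tau=-\im\Big\{e^{-i\pi/4}\Big[(1-b_1^2)\,c_{123}^\tau+b_2\,(b_1b_2^2b_1-b_1^2)\,c_{213}^\tau\Big]\Big\}.
\end{equation}
Here $c_\nu^\tau$ is the shortest product of $b_2$ and $b_3$, read from left to right, that rearranges $0\nu$ into $0\tau$. With $\mathsf s=\sin\frac\pi8$ and $\mathsf c=\cos\frac\pi8$, the six matrices are
\begin{equation}
\begin{aligned}
m^{123}&=\begin{pmatrix}0&0\\0&\sqrt2\end{pmatrix},&
m^{132}&=\begin{pmatrix}0&0\\0&4\mathsf c\end{pmatrix},&
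m^{213}&=\begin{pmatrix}(1-\sqrt2)\mathsf s&\mathsf s\\\mathsf s&\mathsf c\end{pmatrix},\\
m^{231}&=\begin{pmatrix}0&1\\0&1+\sqrt2\end{pmatrix},&
m^{312}&=\begin{pmatrix}0&0\\1&1+\sqrt2\end{pmatrix},&
m^{321}&=\begin{pmatrix}(\sqrt2-1)\mathsf s&\mathsf c\\\mathsf c&\mathsf c\end{pmatrix}.
\end{aligned}
\end{equation}
The first agrees with \eqref{eq:timelike}. They also satisfy $m^{\tau^{-1}}=(m^\tau)^T$, as parity requires.

The integral over each region factorizes, and we obtain
\begin{equation}\label{eq:ising}
\boxed{\;\tilde G_{raaa}^{\,\sigma}=-\frac i4\,(2\pi T)^{-11/2}\sum_{\nu,\tau\in S_3}\mathbf A(\alpha_\nu)^T\,m^\tau\,\mathbf A(\ab_{\nu\circ\tau}),\;}
\end{equation}
where
\begin{equation}
\mathbf A(\alpha)=\int_{0<s_1<s_2<s_3}d^3s\;e^{-\alpha\cdot s}\,F .
\end{equation}
The whole response is thus built from two chiral functions. Expanding $F$ in global blocks expresses them through \eqref{eq:A}:
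\begin{equation}
\mathbf A_I=\A_0+\frac1{64}\A_2+\frac9{40960}\A_4+\dots,\qquad
\mathbf A_\epsilon=\frac12\A_{1/2}+\frac1{32768}\A_{9/2}+\dots .
\end{equation}
The response function is meromorphic. Its poles can lie only where $-\alpha_j$ or $-\alpha_{123}$ belongs to $\frac1{16}+\mathbb N_0$, where $-\alpha_{ij}\in\frac12\mathbb N_0$, and at the same values of the barred variables.

\section{Conclusion}

We expressed the thermal Wightman and spectral functions of a unitary 2D CFT in momentum space, at every order, in terms of the CFT data and one hypergeometric vertex. For scalars with $\Delta<1$ we also computed the fully retarded four-point function, proved that its block expansion converges, and located its singularities.

Three questions remain open. For $\Delta\geq1$ the ordered integral \eqref{eq:Aint} has light-cone divergences, and we have not worked out the subtractions that this requires. The product form \eqref{eq:B} suggests a similar formula for higher response functions, but its convergence would need a higher-point version of \eqref{eq:bound}. Finally, in irrational theories the set $\Sigma$ can have accumulation points, and we have not determined the nature of the singularities there.

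The equality of the $u$-ordered and $v$-ordered expansions is also a family of absolutely convergent sum rules on the OPE coefficients. It would be interesting to compare them with the zero-temperature crossing equation of \cite{Gillioz}, which likewise comes from causality.

\end{document}
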